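\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nf}{\overline{f}}
\newcommand{\ndeg}{\mathit{ndeg}}
\newcommand{\rdeg}{\mathit{rdeg}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\nrank}{\mathit{nrank}}
\newcommand{\bs}{\mathit{bs}}
\newcommand{\FC}{\mathit{FC}}
\newcommand{\NQ}{\mathit{NQ}}
\newcommand{\Dcc}{\mathit{Dcc}}
\newcommand{\Ncc}{\mathit{Ncc}}
\newcommand{\NQcc}{\mathit{NQcc}}

\title{Deterministic versus Nondeterministic Quantum\\ Query and Communication Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the deterministic complexity of a total Boolean function $f$ by the nondeterministic quantum complexities of $f$ and its complement $\nf$. For query complexity we prove $D(f)\le\frac{\pi^2}{2}\NQ(f)\NQ(\nf)^2$. This removes the factor $\log n$ from the bound of Kothari, Kovacs-Deak, Wang, and Yang. With a larger constant, the inequality survives if the polynomial for $\nf$ is allowed to err, and in that form it is nearly optimal. If both polynomials may err, we obtain a bound of degree six. This proves the approximate nondeterministic degree conjecture. For communication complexity we show that if $f$ and $\nf$ both have nondeterministic rank at most $r$, then $f$ has a deterministic protocol of cost $O(\sqrt r\log r)$. To our knowledge the best earlier bound in terms of $r$ was $O(r)$. The new one is within a logarithmic factor of the best bound known for ordinary rank.
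\end{abstract}

\section{Introduction}

\subsection{Motivation}

A quantum algorithm for $f$ is called \emph{nondeterministic} if the inputs that it accepts with nonzero probability are exactly the 1-inputs of $f$. De Wolf \cite{dW} determined the cost of such algorithms in the query and communication models:
\begin{equation}\label{eq:dW}
\NQ(f)=\ndeg(f),\qquad \NQcc(f)=\lceil\log\nrank(f)\rceil+1 .
\end{equation}
Here $\ndeg(f)$ is the least degree of a polynomial, and $\nrank(f)$ the least rank of a matrix, whose support is $f^{-1}(1)$. Both can be tiny for functions that are classically very hard.

The identities (\ref{eq:dW}) are exact, so the room for improvement lies in what they imply about deterministic computation. Classically, short proofs for both $f$ and $\nf$ yield a fast deterministic algorithm. De Wolf proved a query bound of this kind in which one of the two proofs is quantum. He asked whether both can be quantum, that is, whether
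\begin{equation}\label{eq:conj}
D(f)=O(\NQ(f)\NQ(\nf))\qquad\mbox{and}\qquad \Dcc(f)=O(\NQcc(f)\NQcc(\nf))
\end{equation}
hold for all total $f$. We improve the best known upper bounds for both questions. We do not settle either of them: the first would give $D(f)=O(\deg(f)^2)$, and the second would imply the log-rank conjecture. Our bounds bring the nondeterministic measures level with what is known for exact degree and exact rank, up to a constant factor for queries and a logarithmic factor for communication.

\subsection{Query complexity}

Let $f:\B^n\to\B$ have decision tree complexity $D(f)$ and 0-certificate complexity $C^{(0)}(f)$. The theorem in \cite{dW} is
\[
D(f)\le C^{(0)}(f)\,\ndeg(f).
\]
An argument of Midrij\=anis \cite{Mid} replaces $C^{(0)}(f)$ by block sensitivity and gives $D(f)=O(\deg(f)^3)$, which is still the best bound in terms of degree. The first polynomial bound in terms of the \emph{rational degree} $\rdeg(f)=\max\{\ndeg(f),\ndeg(\nf)\}$ is due to Kothari, Kovacs-Deak, Wang, and Yang \cite{KKWY}. They proved $D(f)=O(\rdeg(f)^4)$ and
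\[
D(f)=O(\rdeg(f)\deg_\pm(f)^2\log n)=O(\rdeg(f)^3\log n),
\]
where $\deg_\pm(f)\le2\min\{\ndeg(f),\ndeg(\nf)\}$ is the sign degree.

In section \ref{sec:round} we show that $C^{(0)}(f)$ in de Wolf's theorem can be replaced, with no loss at all, by the size of a \emph{fractional} certificate for the \emph{easiest} 0-input of each subfunction. It follows that
\[
D(f)\le\frac{\pi^2}{2}\,\NQ(f)\,\NQ(\nf)\,\min\{\NQ(f),\NQ(\nf)\}\le 5\,\rdeg(f)^3 .
\]
There is no dependence on $n$. In particular, the query part of (\ref{eq:conj}) holds whenever one of its two factors is bounded. The factor $\log n$ disappears from the sign degree bound as well.

We then allow error. For $0\le\eps<1$, let $\ndeg_\eps(f)$ be the least degree of a real polynomial whose absolute value is at least 1 on the 1-inputs of $f$ and at most $\eps$ on the 0-inputs. No upper bound is imposed on the 1-inputs. Kothari et al.\ conjectured that the approximate degree of $f$ is polynomially bounded in $\ndeg_\eps(f)$ and $\ndeg_\eps(\nf)$. Pednekar and Podder \cite{PP} verified this for several classes, including monotone functions, symmetric functions, read-$k$ DNFs, and hypergraph properties. In section \ref{sec:approx} we prove it for every total function, in the stronger form
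\[
D(f)\le\frac{8}{(1-\eps)^3}\,\ndeg_\eps(f)^4\,\ndeg_\eps(\nf)^2 .
\]

\subsection{Communication complexity}

For a two-party function, Klauck \cite{Kla} observed that $\Dcc(f)=O(\Ncc(f)\NQcc(\nf))$, where $\Ncc$ is classical nondeterministic complexity. Much less is known when both proofs are quantum. If $r$ is the larger of $\nrank(f)$ and $\nrank(\nf)$, then counting distinct rows gives $\Dcc(f)=O(r)$. We are not aware of a better bound in the literature.

For ordinary rank, Lovett \cite{Lov} broke the linear bound by proving $\Dcc(f)=O(\sqrt{\rank(f)}\log\rank(f))$. Rothvoss \cite{Rot} gave a direct proof, and Sudakov and Tomon \cite{ST} removed the logarithm. These theorems do not answer our question, because $\rank(f)$ can be superpolynomial in $r$. Disjointness of small sets is an example \cite[Example 2.12]{KN}. Their proofs also rely on the matrix having only two values, whereas the nonzero entries of a nondeterministic matrix are arbitrary.

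In section \ref{sec:cc} we prove
\[
\Dcc(f)=O\bigl(2^{\ell/4}\,\ell\bigr),\qquad\mbox{where }\ell=\NQcc(f)+\NQcc(\nf).
\]
In particular $\Dcc(f)=O(\sqrt r\log r)$. Since $r\le\rank(f)+1$, this contains Lovett's theorem. Any polynomial improvement would also be a new bound for the log-rank problem.

\section{Query complexity}

\subsection{Functions and polynomials}

All functions are total, and $\log$ is to base 2. For $z\in\B^n$ and $B\subseteq[n]$, let $z^B$ be $z$ with the bits in $B$ flipped. The block $B$ is \emph{sensitive} at $z$ if $f(z^B)\ne f(z)$. A \emph{subfunction} of $f$ is obtained by fixing some variables, possibly none.

Polynomials on the cube are taken to be multilinear, and we identify a monomial with its set of variables. A monomial of $p$ is \emph{maximal} if it is not properly contained in another monomial of $p$. A \emph{nondeterministic polynomial} for $f$ is one with support $f^{-1}(1)$. We may assume that it is real. Indeed, if $p=p_1+ip_2$ with $p_1,p_2$ real, then $p_1+cp_2$ has the same support on the cube for all but finitely many real $c$. By scaling, $\ndeg_0(f)=\ndeg(f)$. The sign degree $\deg_\pm(f)$ is the least degree of a real polynomial that is negative on the 1-inputs and positive on the 0-inputs. None of these degrees increases when we pass to a subfunction.

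A \emph{fractional certificate} for $z$ is a vector $w\in[0,1]^n$ such that $w(B)=\sum_{i\in B}w_i\ge1$ for every block $B$ sensitive at $z$. Let $\FC_z(f)$ be the least total weight of such a vector. For nonconstant $f$, define
\[
K^{(0)}(f)=\max_g\ \min_{z:\,g(z)=0}\FC_z(g),\qquad K(f)=\max_g\ \min_z\FC_z(g),
\]
where $g$ ranges over the nonconstant subfunctions of $f$. The idea of taking the easiest input of the hardest subfunction is from \cite{KKWY}. Clearly $K(f)\le K^{(0)}(f)\le C^{(0)}(f)$.

\subsection{Inputs with small fractional certificates}

This subsection collects known tools, with proofs for completeness. The first is a form of the symmetrization argument of Nisan and Szegedy \cite{NS}. We write $e_j$ for the $j$th unit vector.

\begin{lemma}\label{lem:markov}
Let $0\le\eps<1$, and let $R$ be a real polynomial of degree at most $d$ with $|R|\le1$ on $\B^N$. If $R(\vec0)=1$ and $R(e_j)\le\eps$ for all $j$, then $N\le 2d^2/(1-\eps)$.
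\end{lemma}

\begin{proof}
Make $R$ multilinear, and put $P(t)=R(t,\dots,t)$. For $t\in[0,1]$, the value $P(t)$ is an average of values of $R$ on the cube, so $|P(t)|\le1$. Markov's inequality on $[0,1]$ gives $|P'(0)|\le2d^2$. On the other hand, $P'(0)=\sum_j(R(e_j)-R(\vec0))\le-(1-\eps)N$.
\end{proof}

The next lemma extends this to overlapping blocks. The extension goes back to Kulkarni and Tal \cite{KT} and to Anshu, Ben-David, and Kundu \cite{ABK}. Applying it at a point where an unbounded polynomial is largest is the key idea of \cite{KKWY}.

\begin{lemma}\label{lem:frac}
Let $0\le\eps<1$, let $q\ne0$ be a real multilinear polynomial of degree at most $d$, and let $z$ maximize $|q|$ over $\B^n$. There is a $w\in[0,1]^n$ of total weight at most $\pi^2d^2/(2(1-\eps))$ such that $w(B)\ge1$ whenever $q(z^B)/q(z)\le\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of these blocks, which we may assume is nonempty. Let $k$ be the least total weight of a nonnegative $w$ with $w(B)\ge1$ for all $B\in\mathcal B$. An optimal $w$ has no entry above 1. By linear programming duality there are rational $\lambda_B\ge0$ with $\sum_B\lambda_B=k$ and $\sum_{B\ni i}\lambda_B\le1$ for every $i$. Let $m$ be a common multiple of their denominators. Listing each $B$ exactly $m\lambda_B$ times gives blocks $B_1,\dots,B_N$, where $N=mk$ and each variable lies in at most $m$ blocks.

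Put $h=\lceil\pi\sqrt m/2\rceil$ and $\gamma=1-\cos(\pi/h)$, so that $\gamma\le\pi^2/(2h^2)\le2/m$. With $T_h$ the Chebyshev polynomial of degree $h$, define
\[
\phi(s)=\frac{1-T_h(1-\gamma s)}{2}.
\]
Then $\phi(0)=0$, $\phi(1)=1$, and $0\le\phi\le1$ on $[0,m]$. For $u\in\B^N$, let
\[
\xi_i(u)=z_i+(1-2z_i)\,\phi\Bigl(\sum_{j:\,i\in B_j}u_j\Bigr),\qquad R(u)=\frac{q(\xi(u))}{q(z)} .
\]
Since $\xi(u)\in[0,1]^n$ and $q$ is multilinear, $|R(u)|\le1$. Moreover $\xi(\vec0)=z$ and $\xi(e_j)=z^{B_j}$, and $R$ has degree at most $dh$. Lemma \ref{lem:markov} gives $mk\le2d^2h^2/(1-\eps)$. Now let $m\to\infty$, so that $h^2/m\to\pi^2/4$.
\end{proof}

\begin{corollary}\label{cor:K}
For nonconstant $f$ and $0\le\eps<1$,
\[
K^{(0)}(f)\le\frac{\pi^2}{2(1-\eps)}\,\ndeg_\eps(\nf)^2\qquad\mbox{and}\qquad K(f)\le\frac{\pi^2}{2}\deg_\pm(f)^2 .
\]
\end{corollary}

\begin{proof}
Let $g$ be a nonconstant subfunction, let $q$ witness $\ndeg_\eps(\overline g)$, and let $z$ maximize $|q|$. Then $|q(z)|\ge1>\eps$, so $g(z)=0$. Every block $B$ sensitive at $z$ has $|q(z^B)|\le\eps\le\eps|q(z)|$, so Lemma \ref{lem:frac} applies. For the second bound, let $q$ witness $\deg_\pm(g)$. Then $q(z^B)/q(z)<0$ for all sensitive $B$, and we use the lemma with $\eps=0$.
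\end{proof}

Finally, we need an observation of Nisan and Smolensky (see \cite{BdW}), in the form used in \cite{KKWY}.

\begin{lemma}\label{lem:NS}
Let $p$ be a nondeterministic polynomial for $g$, let $M$ be a maximal monomial of $p$, and let $g(z)=0$. Then $M$ contains a block that is sensitive at $z$.
\end{lemma}

\begin{proof}
Fix the variables outside $M$ to their values in $z$. By maximality, the coefficient of $M$ does not change. The restricted polynomial is therefore nonzero at some point, which has the form $z^B$ with $B\subseteq M$. Thus $g(z^B)=1$.
\end{proof}

\subsection{From fractional certificates to decision trees}\label{sec:round}

By Lemma \ref{lem:NS}, a fractional certificate for any 0-input puts weight at least 1 on every maximal monomial. The difficulty is to turn such weights into queries. Rounding each certificate on its own can cost a factor of $\ndeg(f)$, and an analysis that counts monomials brings in the factor $\log n$. We instead let the weights accumulate from one round to the next, and query a variable only when it has received enough. This is the familiar threshold rounding for covering problems \cite{Hoc}, but applied to a running total. A single monomial then pays for all the rounds.

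\begin{theorem}\label{thm:round}
For every nonconstant $f$,
\[
D(f)\le K^{(0)}(f)\,\ndeg(f)\qquad\mbox{and}\qquad D(f)\le K(f)\,\bigl(\ndeg(f)+\ndeg(\nf)\bigr).
\]
\end{theorem}

\begin{proof}
Fix $\theta\ge1$, and give each variable a counter $W_i$, initially 0. Let $g$ denote the subfunction determined by the answers so far. While $g$ is nonconstant, perform the following round.
\begin{enumerate}
\item Choose a 0-input of $g$ and a fractional certificate $w$ for it of total weight at most $K^{(0)}(f)$. Set $w_i=0$ on the variables already queried.
\item Add $w_i$ to $W_i$ for every $i$.
\item Query each unqueried variable that has $W_i\ge\theta$.
\end{enumerate}
When $g$ is constant, output its value. The output is clearly correct. A counter grows by at most 1 per round and is frozen once it reaches $\theta$, so $W_i\le\theta+1$ at all times.

\emph{Number of rounds.} Let $p$ be a nondeterministic polynomial for $f$ of degree $\ndeg(f)$. Suppose that round $t$ is executed. For $s\le t$, let $p_s$ be the restriction of $p$ at the start of round $s$, and let $w^{(s)}$ be the vector chosen in that round. Each $p_s$ is a nondeterministic polynomial for a nonconstant function, so it is nonzero.

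Pick a maximal monomial $M_t$ of $p_t$. Since $p_{s+1}$ is a restriction of $p_s$, each monomial of $p_{s+1}$ is contained in a monomial of $p_s$, and hence in a maximal one. Working backwards, we obtain a chain
\[
M_1\supseteq M_2\supseteq\dots\supseteq M_t
\]
in which $M_s$ is a maximal monomial of $p_s$. Lemma \ref{lem:NS} gives $w^{(s)}(M_1)\ge w^{(s)}(M_s)\ge1$ for every $s$. So after round $t$,
\[
t\le\sum_{s=1}^t w^{(s)}(M_1)=\sum_{i\in M_1}W_i\le(\theta+1)\,\ndeg(f).
\]

\emph{Number of queries.} Each round adds at most $K^{(0)}(f)$ to $\sum_iW_i$, and each queried variable has $W_i\ge\theta$. Hence $D(f)\le(1+1/\theta)K^{(0)}(f)\ndeg(f)$. Letting $\theta\to\infty$ proves the first inequality.

For the second, let step 1 choose any input of $g$ that has a fractional certificate of weight at most $K(f)$. The same chain shows that at most $(\theta+1)\ndeg(f)$ rounds choose a 0-input. The corresponding chain for a nondeterministic polynomial of $\nf$ shows that at most $(\theta+1)\ndeg(\nf)$ rounds choose a 1-input. The queries are counted as before.
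\end{proof}

Together with Corollary \ref{cor:K} and the identity $\NQ=\ndeg$, this gives our main result on query complexity.

\begin{theorem}\label{thm:cubic}
For every nonconstant $f$ and $0\le\eps<1$,
\begin{equation}\label{eq:hybrid}
D(f)\le\frac{\pi^2}{2(1-\eps)}\,\NQ(f)\,\ndeg_\eps(\nf)^2 .
\end{equation}
In particular, $D(f)\le\frac{\pi^2}{2}\NQ(f)\NQ(\nf)^2$, and the same holds with $f$ and $\nf$ exchanged. Furthermore, $D(f)\le\pi^2\,\rdeg(f)\deg_\pm(f)^2$.
\end{theorem}

For $\eps=1/3$, inequality (\ref{eq:hybrid}) is optimal up to a logarithmic factor. The example is the one used in \cite{KKWY} for sign degree. Let $f$ be the AND of $m\ge2$ ORs on disjoint sets of $k$ variables. It has full degree, so $D(f)=mk$. The product of the $m$ sums of variables shows that $\NQ(f)\le m$. By \cite{BCWZ}, there is a polynomial of degree $O(\sqrt{k\log m})$ on $\B^k$ that equals 1 at $\vec0$ and lies in $[0,1/(3m)]$ elsewhere. Adding one copy for each OR shows that $\ndeg_{1/3}(\nf)=O(\sqrt{k\log m})$. The right-hand side of (\ref{eq:hybrid}) is therefore $O(D(f)\log m)$. A subcubic bound on $D(f)$ would have to use that \emph{both} polynomials vanish exactly.

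\subsection{Allowing error in both polynomials}\label{sec:approx}

Lemma \ref{lem:NS} is not available for approximate polynomials, since a small perturbation can change their maximal monomials. We therefore measure progress differently, by the size of a NOR function embedded in $f$. This is a query analogue of the triangular submatrix argument of Lov\'asz and Saks \cite{LS}. Throughout this subsection, $f$ is nonconstant, $0\le\eps<1$, and
\[
\alpha=\frac{2\,\ndeg_\eps(f)^2}{1-\eps},\qquad \beta=\frac{2\,\ndeg_\eps(\nf)^2}{1-\eps}.
\]

\begin{lemma}\label{lem:nor}
Let $f(y)=1$, and let $B_1,\dots,B_m$ be disjoint blocks. If flipping any nonempty collection of these blocks turns $y$ into a 0-input, then $m\le\alpha$.
\end{lemma}

\begin{proof}
Let $p$ witness $\ndeg_\eps(f)$. For $u\in\B^m$, let $y(u)$ be $y$ with the blocks $B_j$ having $u_j=1$ flipped. Each bit of $y(u)$ has degree at most 1 in $u$, so $R(u)=p(y(u))/p(y)$ has degree at most $\deg(p)$. We have $R(\vec0)=1$, and $|R(u)|\le\eps$ for all $u\neq\vec0$. Apply Lemma \ref{lem:markov}.
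\end{proof}

\begin{lemma}\label{lem:cert}
Every nonconstant subfunction $g$ of $f$ has a 0-certificate of size at most $\alpha\beta$.
\end{lemma}

\begin{proof}
Let $q$ witness $\ndeg_\eps(\overline g)$, and let $z$ maximize $|q|$. As before, $g(z)=0$. Take a collection $B_1,\dots,B_k$ of disjoint minimal sensitive blocks at $z$ that cannot be extended. Every sensitive block meets their union, so $z$ restricted to that union is a 0-certificate, as in \cite{Nis}.

Let $z(u)$ be $z$ with the blocks having $u_j=1$ flipped. Lemma \ref{lem:markov}, applied to $q(z(u))/q(z)$, gives $k\le\beta$. By minimality of $B_j$, flipping any nonempty subset of $B_j$ turns the 1-input $z^{B_j}$ into a 0-input. Lemma \ref{lem:nor}, applied to the singletons in $B_j$, gives $|B_j|\le\alpha$.
\end{proof}

\begin{theorem}\label{thm:approx}
$\displaystyle D(f)\le\alpha^2\beta=\frac{8}{(1-\eps)^3}\,\ndeg_\eps(f)^4\,\ndeg_\eps(\nf)^2$.
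\end{theorem}

\begin{proof}
While the current subfunction is nonconstant, choose a 0-certificate for it of size at most $\alpha\beta$ and query all of its variables. It suffices to show that there are at most $\alpha$ rounds.

Suppose that round $t$ is executed. Let $C_s:S_s\to\B$ be the certificate chosen in round $s\le t$. The sets $S_s$ are disjoint. The subfunction at the start of round $t$ is nonconstant, so some 1-input $y$ of $f$ agrees with all the answers received on $S_1,\dots,S_{t-1}$. Define
\[
B_s=\{i\in S_s: y_i\ne C_s(i)\},\qquad s=1,\dots,t.
\]
Flip any nonempty collection of these blocks in $y$, and let $s$ be the least index in the collection. The resulting input still agrees with the answers on $S_1,\dots,S_{s-1}$, and it agrees with $C_s$ on $S_s$. Since $C_s$ is a 0-certificate for the subfunction of round $s$, this input is a 0-input. Lemma \ref{lem:nor} now gives $t\le\alpha$.
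\end{proof}

Approximate degree is at most $D(f)$, so Theorem \ref{thm:approx} proves the approximate nondeterministic degree conjecture. Its total exponent is 6. No exponent below 4 is possible for $D(f)$. Indeed, $\ndeg_{1/3}(f)$ and $\ndeg_{1/3}(\nf)$ are both $O(Q_2(f))$, where $Q_2$ is bounded-error quantum query complexity, and $D(f)$ can be $Q_2(f)^{4-o(1)}$ \cite{ABB}.

\section{Communication complexity}\label{sec:cc}

\subsection{Matrices and rectangles}

Let $f:X\times Y\to\B$ with $X,Y$ finite. The \emph{density} of a rectangle $S\times T$ is $|S||T|/(|X||Y|)$. For $b\in\B$, let $r_b=r_b(f)$ be the least rank of a \emph{real} matrix with support $f^{-1}(b)$. Neither number increases when $f$ is restricted to a rectangle, and $r_0r_1=0$ iff $f$ is constant.

Passing to real matrices costs little. If $M=M_1+iM_2$ with $M_1,M_2$ real, then $M_1+cM_2$ has the same support as $M$ for all but finitely many real $c$. It is a linear combination of $M$ and its complex conjugate, so its rank is at most $2\,\rank(M)$. By (\ref{eq:dW}), every nonconstant $f$ therefore satisfies
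\begin{equation}\label{eq:real}
r_1\le2\,\nrank(f)\le2^{\NQcc(f)},\qquad r_0\le2\,\nrank(\nf)\le2^{\NQcc(\nf)}.
\end{equation}

The following elementary count gives the bound $\Dcc(f)\le r_0+r_1+1$ mentioned in the introduction.

\begin{lemma}\label{lem:rows}
The communication matrix of $f$ has at most $2^{r_0+r_1}$ distinct rows, and at most that many distinct columns.
\end{lemma}

\begin{proof}
We use induction on $r_0+r_1$. If all rows are equal, there is nothing to prove. Otherwise some column $y$ contains both values. Let $A$ have rank $r_1$ and support $f^{-1}(1)$. The rows of $A$ that vanish at $y$ span a proper subspace of its row space. So restricting to $\{x:f(x,y)=0\}$ lowers $r_1$. Likewise, restricting to $\{x:f(x,y)=1\}$ lowers $r_0$. Each part has at most $2^{r_0+r_1-1}$ distinct rows. The argument for columns is the same.
\end{proof}

The next lemma is the argument of Gavinsky and Lovett \cite{GL}, which works for arbitrary real entries.

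\begin{lemma}\label{lem:sparse}
Let $r\ge1$. If a matrix of rank at most $r$ has at most a $1/(4r)$ fraction of nonzero entries, then it vanishes on a rectangle of density at least $1/4$.
\end{lemma}

\begin{proof}
At least half of the rows have at most a $1/(2r)$ fraction of nonzero entries. These rows are spanned by at most $r$ of them, whose supports together cover at most half of the columns. On the remaining columns, all of these rows vanish.
\end{proof}

\subsection{Large monochromatic rectangles}

Rothvoss \cite{Rot} finds an almost monochromatic rectangle by cutting with random hyperplanes. He starts from unit vectors whose inner products all have absolute value at least $1/\sqrt{\rank(f)}$. A nondeterministic matrix offers no such guarantee. However, we are free to rescale its rows and columns, because this does not change its support. Forster's transformation \cite{For} then makes a noticeable fraction of the inner products large, while the zeros stay zero. That is enough to make the 0-inputs rare. The matrix for $\nf$ is then used to remove them entirely.

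Our vectors need not be in general position, so we use the following version of Forster's theorem (see \cite{HKLM,DKT}). The appendix contains a proof.

\begin{lemma}\label{lem:forster}
Let $(v_x)_{x\in X}$ be a finite nonempty family of nonzero vectors in $\R^r$. There are a subspace $V$ of some dimension $k\ge1$ and a linear isomorphism $L:V\to\R^k$ with the following properties. The set $X'=\{x:v_x\in V\}$ has size at least $|X|/r$, and the unit vectors $a_x=Lv_x/\|Lv_x\|$ satisfy $\E_{x\in X'}[a_xa_x^T]=I/k$.
\end{lemma}

\begin{lemma}\label{lem:rect}
There is an absolute constant $c$ such that every nonconstant $f$ has a monochromatic rectangle of density at least
\[
2^{-c\sqrt{\min\{r_0,r_1\}}\,\log(2r_0r_1)} .
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $\nf$ if necessary, assume $r_1\le r_0$. Choose $v_x,u_y\in\R^{r_1}$ such that $\langle v_x,u_y\rangle\ne0$ iff $f(x,y)=1$.

\emph{Rescaling.} If at least half of the $v_x$ are zero, we have a 0-rectangle of density at least $1/2$. Otherwise apply Lemma \ref{lem:forster} to the nonzero ones. This gives $V$, $L$, $k\le r_1$, and a set $X'$ with $|X'|\ge|X|/(2r_1)$. For each $y$, let $u'_y\in\R^k$ be the vector with $\langle v,u_y\rangle=\langle Lv,u'_y\rangle$ for all $v\in V$. If at least half of the $u'_y$ are zero, we have a 0-rectangle of density at least $1/(4r_1)$. Otherwise let $Y'=\{y:u'_y\ne0\}$ and $b_y=u'_y/\|u'_y\|$.

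The rectangle $X'\times Y'$ has density at least $1/(4r_1)$. Let $\mu$ be the uniform distribution on it, and put $\tau(x,y)=\langle a_x,b_y\rangle$. Then $\tau(x,y)=0$ iff $f(x,y)=0$. Also $|\tau|\le1$, and
\[
\E_\mu[\tau^2]=\E_{y\in Y'}\bigl[b_y^T(I/k)\,b_y\bigr]=1/k .
\]
The pairs with $\tau^2<1/(2k)$ contribute at most $1/(2k)$ to this expectation. Hence the other pairs have measure at least $1/(2k)$. After negating all the $b_y$ if necessary, the set
\[
G=\{(x,y)\in X'\times Y':\tau(x,y)\ge1/\sqrt{2k}\}
\]
satisfies $\mu(G)\ge1/(4k)$.

\emph{Rounding.} Let $t=\lceil6\sqrt k\,\ln(20kr_0)\rceil$. Draw independent standard Gaussian vectors $g_1,\dots,g_t\in\R^k$, and define the random rectangle
\[
R=\{x\in X':\langle g_j,a_x\rangle>0\mbox{ for all }j\}\times\{y\in Y':\langle g_j,b_y\rangle>0\mbox{ for all }j\}.
\]
Two unit vectors at angle $\varphi$ both have positive inner product with $g_j$ with probability $(\pi-\varphi)/(2\pi)$. Therefore
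\[
\Pr[(x,y)\in R]=4^{-t}\Bigl(1+\frac2\pi\arcsin\tau(x,y)\Bigr)^t .
\]
For a 0-input this equals $4^{-t}$. For $(x,y)\in G$ it is at least
\[
4^{-t}\Bigl(1+\frac1{3\sqrt k}\Bigr)^t\ge4^{-t}e^{t/(6\sqrt k)}\ge20kr_0\,4^{-t}.
\]
Thus $\E[\mu(R)]\ge5r_04^{-t}$ and $\E[\mu(R\cap f^{-1}(0))]\le4^{-t}$. Some outcome $R$ consequently satisfies
\[
\mu(R)-4r_0\,\mu(R\cap f^{-1}(0))\ge4^{-t}.
\]
This $R$ has $\mu(R)\ge4^{-t}$, and at most a $1/(4r_0)$ fraction of its entries are 0-inputs.

\emph{Removing the remaining 0-inputs.} Take a matrix of rank $r_0$ with support $f^{-1}(0)$, and apply Lemma \ref{lem:sparse} to its restriction to $R$. We get a 1-rectangle containing at least a quarter of $R$. Its density in $X\times Y$ is at least $4^{-t}/(16r_1)$. Since $t=O(\sqrt{r_1}\log(2r_0r_1))$, the lemma follows.
\end{proof}

\subsection{From rectangles to protocols}

We now run the recursion of Nisan and Wigderson \cite{NW}, with the product $r_0r_1$ in the role of the rank. We use the standard fact that a protocol with $\Lambda\ge2$ leaves can be rebalanced to have cost $O(\log\Lambda)$ \cite[Lemma 2.8]{KN}.

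\begin{theorem}\label{thm:cc}
Let $f$ be nonconstant, and put $\rho=r_0r_1$ and $m=\min\{r_0,r_1\}$. Then
\[
\Dcc(f)=O\bigl(\rho^{1/4}\log(2\rho)\bigr)\qquad\mbox{and}\qquad \Dcc(f)=O\bigl(\sqrt m\,\log^2(2\rho)\bigr).
\]
\end{theorem}

\begin{proof}
Say that a function $g$ is at \emph{level} $s$ if $r_0(g)r_1(g)<2^s$ and $\min\{r_0(g),r_1(g)\}\le m$. This property passes to restrictions. Let $\Lambda(s)$ be the least number such that every function at level $s$ has a protocol with at most $\Lambda(s)$ leaves. Functions at level 0 are constant, so $\Lambda(0)=1$.

Let $g$ be nonconstant and at level $s\ge1$. Then $r_0(g)+r_1(g)\le r_0(g)r_1(g)+1\le2^s$. The players can merge equal rows and equal columns without communicating. By Lemma \ref{lem:rows}, we may thus assume that the matrix of $g$ has $N\le4^{2^s}$ entries. Put $m_s=\min\{m,2^{s/2}\}$. By Lemma \ref{lem:rect}, every nonconstant restriction of $g$ has a monochromatic rectangle of density at least
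\[
\delta=2^{-2cs\sqrt{m_s}} .
\]

The players maintain a rectangle $X\times Y$ containing their input, and stop if $g$ is constant on it. Otherwise, let $h$ be the restriction of $g$ to $X\times Y$. Take a rectangle $S\times T\subseteq X\times Y$ of density at least $\delta$ on which $h$ is constant, say equal to $1-b$. Let $C$ be a matrix of rank $r_b(h)$ with support $h^{-1}(b)$. Since $C$ vanishes on $S\times T$,
\[
\rank(C|_{S\times Y})+\rank(C|_{X\times T})\le\rank(C).
\]
One of the two terms is at most $r_b(h)/2$. Suppose it is the first; the other case is symmetric, with Bob speaking. Alice announces whether $x\in S$.
\begin{itemize}
\item If $x\in S$, then $r_b$ has at least halved on $S\times Y$, and $r_{1-b}$ has not grown. This restriction is at level $s-1$, so the players finish with a protocol having at most $\Lambda(s-1)$ leaves.
\item If $x\notin S$, they repeat the step on $(X\setminus S)\times Y$. This rectangle is smaller by a factor of at most $1-\delta$.
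\end{itemize}
The second case can occur at most $(\ln N)/\delta\le2^{s+1}/\delta$ times in a row. Hence
\[
\Lambda(s)\le(2^{s+1}/\delta+1)\,\Lambda(s-1),\qquad\mbox{so}\qquad \log\Lambda(s)=O\Bigl(\sum_{j=1}^s j\sqrt{m_j}\Bigr).
\]
The sum is $O(s2^{s/4})$ because $m_j\le2^{j/2}$, and it is $O(s^2\sqrt m)$ because $m_j\le m$. Finally, $f$ is at level $s=\lfloor\log\rho\rfloor+1$. Rebalancing its protocol gives both bounds.
\end{proof}

Substituting (\ref{eq:real}) yields the statement for quantum protocols.

\begin{corollary}
Let $f$ be nonconstant, and let $\ell=\NQcc(f)+\NQcc(\nf)$. Then
\[
\Dcc(f)=O\bigl(2^{\ell/4}\,\ell\bigr)\qquad\mbox{and}\qquad \Dcc(f)=O\bigl(2^{\min\{\NQcc(f),\NQcc(\nf)\}/2}\,\ell^2\bigr).
\]
In particular, if $\nrank(f)$ and $\nrank(\nf)$ are at most $r$, where $r\ge2$, then $\Dcc(f)=O(\sqrt r\log r)$.
\end{corollary}

The choice of field matters. Over $\mathbb F_2$, the inner product function on $n$ bits and its complement have rank at most $n+1$, yet they need at least $n$ bits of communication. So the linear bound of Lemma \ref{lem:rows}, whose proof works over any field, cannot be improved by an argument that does so too.

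\section{Future work}

Both statements in (\ref{eq:conj}) remain open. By Theorem \ref{thm:round}, the query statement would follow from $K^{(0)}(f)=O(\ndeg(\nf))$. That inequality is false in general. The Kushilevitz-type gaps between degree and block sensitivity already suggest this, and the functions discussed in \cite{KKWY} show that sign degree cannot help. The proof of Theorem \ref{thm:round} needs less, however: it uses only a fractional hitting set for the maximal monomials of one polynomial. Can such a hitting set always be much lighter than the quadratic bound of Lemma \ref{lem:frac} when the two polynomials have disjoint supports? A polynomial saving would give the first subcubic bound on $D(f)$ in terms of $\deg(f)$.

For approximate nondeterministic degree, the right exponent lies between 4 and 6. We do not know whether
\[
D(f)\stackrel{?}{=}O\bigl(\ndeg_{1/3}(f)^2\,\ndeg_{1/3}(\nf)^2\bigr).
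\]

For communication, the nearest goal is to remove the logarithm from Theorem \ref{thm:cc}, as \cite{ST} did for rank. It would also be interesting to know whether $\log\rank(f)$ is polynomially bounded in $\NQcc(f)+\NQcc(\nf)$. If so, the polynomial version of de Wolf's communication question would be equivalent to the log-rank conjecture.

\appendix
\section{Isotropic position on a subspace}

\begin{proof}[Proof of Lemma \ref{lem:forster}]
Choose a nonzero subspace $V$ maximizing $|\{x:v_x\in V\}|/\dim V$, and among these choose one of least dimension $k$. Comparison with $\R^r$ gives $|X'|\ge k|X|/r$. For a subspace $U\subseteq V$, let $\nu(U)$ be the fraction of $x\in X'$ with $v_x\in U$. By the choice of $V$,
\begin{equation}\label{eq:stable}
\nu(U)<\frac{\dim U}{k}\qquad\mbox{for every nonzero proper subspace $U$ of $V$.}
\end{equation}
Identify $V$ with $\R^k$. The case $k=1$ is trivial, so let $k\ge2$. On the positive definite matrices $P$ of determinant 1, consider
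\[
\Phi(P)=\E_{x\in X'}\bigl[\ln(v_x^TPv_x)\bigr].
\]

We claim that $\Phi$ attains its infimum. If not, there is a sequence of matrices $P$ that leaves every compact set and along which $\Phi$ is bounded above. Write their eigenvalues as $e^{t_1}\ge\dots\ge e^{t_k}$. Then $\sum_jt_j=0$ and $t_1-t_k\to\infty$. Passing to a subsequence, we may assume that the corresponding orthonormal eigenvectors converge to a basis $\omega_1,\dots,\omega_k$.

Let $j(x)$ be the least $j$ with $\langle v_x,\omega_j\rangle\ne0$. Far enough along the sequence, $\ln(v_x^TPv_x)\ge t_{j(x)}-O(1)$ for all $x\in X'$. Put $U_j=\mathrm{span}(\omega_{j+1},\dots,\omega_k)$, so that $j(x)\le j$ iff $v_x\notin U_j$. Summation by parts gives
\[
\E_x[t_{j(x)}]=t_k+\sum_{j=1}^{k-1}(1-\nu(U_j))(t_j-t_{j+1}),\qquad
0=t_k+\sum_{j=1}^{k-1}\frac jk\,(t_j-t_{j+1}).
\]
Subtracting the second identity from the first, we find
\[
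\Phi(P)\ge\sum_{j=1}^{k-1}\Bigl(\frac{k-j}{k}-\nu(U_j)\Bigr)(t_j-t_{j+1})-O(1).
\]
By (\ref{eq:stable}), every coefficient is a positive constant. So $\Phi(P)\to\infty$, a contradiction.

Let $P=L^TL$ be a minimizer. For a symmetric matrix $H$ of trace 0, the matrices $L^Te^{\eta H}L$ are positive definite and have determinant 1. Differentiating $\Phi$ at $\eta=0$ gives $\E_x[a_x^THa_x]=0$. The symmetric matrix $\E_x[a_xa_x^T]$ is thus orthogonal to all such $H$, so it is a multiple of the identity. Its trace is 1, so it equals $I/k$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABB} A. Ambainis, K. Balodis, A. Belovs, T. Lee, M. Santha, and J. Smotrovs, \emph{Separations in query complexity based on pointer functions}, J. ACM, 64 (2017), article 32.

\bibitem{ABK} A. Anshu, S. Ben-David, and S. Kundu, \emph{On query-to-communication lifting for adversary bounds}, in Proc. CCC, 2021.

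\bibitem{BCWZ} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka, \emph{Bounds for small-error and zero-error quantum algorithms}, in Proc. FOCS, 1999.

\bibitem{BdW} H. Buhrman and R. de Wolf, \emph{Complexity measures and decision tree complexity: A survey}, Theoret. Comput. Sci., 288 (2002), pp. 21--43.

\bibitem{DKT} I. Diakonikolas, D. Kane, and C. Tzamos, \emph{Forster decomposition and learning halfspaces with noise}, in Proc. NeurIPS, 2021.

\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci., 65 (2002), pp. 612--625.

\bibitem{GL} D. Gavinsky and S. Lovett, \emph{En route to the log-rank conjecture: New reductions and equivalent formulations}, in Proc. ICALP, 2014.

\bibitem{Hoc} D. Hochbaum, \emph{Approximation algorithms for the set covering and vertex cover problems}, SIAM J. Comput., 11 (1982), pp. 555--556.

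\bibitem{HKLM} M. Hopkins, D. Kane, S. Lovett, and G. Mahajan, \emph{Point location and active learning: Learning partitions almost optimally}, in Proc. FOCS, 2020.

\bibitem{Kla} H. Klauck, \emph{Quantum communication complexity}, in Proc. ICALP Satellite Workshops, 2000.

\bibitem{KKWY} R. Kothari, M. Kovacs-Deak, D. Wang, and R. Z. Yang, \emph{Rational degree is polynomially related to degree}, in Proc. FOCS, 2026; arXiv:2601.08727.

\bibitem{KT} R. Kulkarni and A. Tal, \emph{On fractional block sensitivity}, Chicago J. Theoret. Comput. Sci., 2016.

\bibitem{KN} E. Kushilevitz and N. Nisan, \emph{Communication Complexity}, Cambridge University Press, 1997.

\bibitem{LS} L. Lov\'asz and M. Saks, \emph{Communication complexity and combinatorial lattice theory}, J. Comput. System Sci., 47 (1993), pp. 322--349.

\bibitem{Lov} S. Lovett, \emph{Communication is bounded by root of rank}, J. ACM, 63 (2016), article 1.

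\bibitem{Mid} G. Midrij\=anis, \emph{Exact quantum query complexity for total Boolean functions}, arXiv:quant-ph/0403168, 2004.

\bibitem{Nis} N. Nisan, \emph{CREW PRAMs and decision trees}, SIAM J. Comput., 20 (1991), pp. 999--1007.

\bibitem{NS} N. Nisan and M. Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity, 4 (1994), pp. 301--313.

\bibitem{NW} N. Nisan and A. Wigderson, \emph{On rank vs.\ communication complexity}, Combinatorica, 15 (1995), pp. 557--565.

\bibitem{PP} S. Pednekar and S. Podder, \emph{On the approximate non-deterministic degree of total Boolean functions}, arXiv:2605.23336, 2026.

\bibitem{Rot} T. Rothvoss, \emph{A direct proof for Lovett's bound on the communication complexity of low rank matrices}, arXiv:1409.6366, 2014.

\bibitem{ST} B. Sudakov and I. Tomon, \emph{Matrix discrepancy and the log-rank conjecture}, arXiv:2311.18524, 2023.

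\bibitem{dW} R. de Wolf, \emph{Nondeterministic quantum query and communication complexities}, SIAM J. Comput., 32 (2003), pp. 681--699.

\end{thebibliography}

\end{document}
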